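\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Two Nonexistence Theorems on Permutation Binomials]{A Short Proof of Two Nonexistence Theorems on Permutation Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a\in\f_{q^2}^*$ with $a^{q+1}\ne1$. Hou and Pallozzi Lavorante proved that, for large $q$, the binomial $X^n(X^{d(q-1)}+a)$ does not permute $\f_{q^2}$ in two situations: (1) $q$ is even and $d=3$; (2) $2\le d\mid q+1$ and one of three arithmetic conditions holds. We give a short proof of both theorems which, apart from the Hasse--Weil bound, needs only unique factorization of polynomials. The proof makes the parity assumption in (1) unnecessary and replaces the three conditions in (2) with $(n,d)\ne(1,2),(3,2)$. This answers a question of the same authors.
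\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A binomial over a finite field is a {\em permutation binomial} (PB) of the field if it acts on the field bijectively. Let $q$ be a power of a prime $p$. This paper concerns the binomials
\begin{equation}\label{f}
f(X)=X^n(X^{d(q-1)}+a),\qquad n\ge1,\quad d\ge2,\quad a\in\f_{q^2}^*,\quad a^{q+1}\ne1.
\end{equation}
In the excluded cases $d=1$ and $a^{q+1}=1$, all PBs of $\f_{q^2}$ are known; see \cite[Results~1.1 and 1.6]{HPL}. Throughout the paper, $f$ is as in \eqref{f} and
\[
D=\max\{n,\,2d-n\}=d+|n-d|.
\]
The following results are the closest to ours.

\begin{res}[{Hou, Lappano; see \cite[Results~1.2 and 1.4]{HPL}}]\label{R1}
For $(n,d)=(1,2)$, $f$ permutes $\f_{q^2}$ exactly when $q$ is odd and $(-a)^{(q+1)/2}=3$. For $(n,d)=(3,2)$, it does so exactly when $q\equiv-1\pmod 6$ and $(-a)^{(q+1)/2}=1/3$.
\end{res}

\begin{res}[{\cite[Theorem~1.1]{Hou}}]\label{R2}
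For $n=1$ and fixed $d\ge3$, $f$ does not permute $\f_{q^2}$ once $q$ is large enough.
\end{res}

\begin{res}[{\cite[Theorem~1.9]{HPL}}]\label{R3}
For $d=3$ and even $q\ge(2D)^4$, $f$ does not permute $\f_{q^2}$.
\end{res}

\begin{res}[{\cite[Theorem~1.10]{HPL}}]\label{R4}
For $d\mid q+1$ and $q\ge(2D)^4$, $f$ does not permute $\f_{q^2}$ in any of these cases:
\begin{itemize}
\item[(i)] $n\le d-2$, with $\gcd(d,n+1)$ a power of $2$;
\item[(ii)] $d+2\le n<2d$, with $\gcd(d,n-1)$ a power of $2$;
\item[(iii)] $n\ge2d$, with $\gcd(d,n-1)$ a power of $2$ and $\gcd(n-d,q-1)=1$.
\end{itemize}
\end{res}

Result~\ref{R3} settles a conjecture of Tu, Zeng, Jiang and Li \cite{TZJL} for $q$ large in terms of $n$. More recently, Tang and Fan \cite{TF} used power sums to determine all PBs \eqref{f} with $\gcd(d,q+1)=2$, with no restriction on the size of $q$. Their classification covers the case $d=2$ of Result~\ref{R4}. We know of no proof of Result~\ref{R3}, or of the whole of Result~\ref{R4}, other than the original one.

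We prove these two results in the following stronger form.

\begin{thm}\label{TA}
Let $d\mid q^2-1$ and $q\ge4D^4$. If $|n-d|\ne1$, then $f$ does not permute $\f_{q^2}$.
\end{thm}

\begin{thm}\label{TB}
Let $3\le d\mid q^2-1$, $q\ge4D^4$ and $|n-d|=1$. If $f$ permutes $\f_{q^2}$, then $d=4$ and $q\equiv1\pmod4$.
\end{thm}

Each of (i) -- (iii) forces $|n-d|\ge2$, so Theorem~\ref{TA} contains Result~\ref{R4}. Since $3\mid q^2-1$ for every even $q$, Result~\ref{R3} follows from Theorem~\ref{TA} and the case $d=3$ of Theorem~\ref{TB}. Taken together, the two theorems also give the next statement.

\begin{cor}\label{C}
Let $d\mid q+1$ and $q\ge4D^4$. If $f$ permutes $\f_{q^2}$, then $(n,d)=(1,2)$ or $(3,2)$, and so $f$ is one of the PBs in Result~\ref{R1}.
\end{cor}

Every PB of the second family in Result~\ref{R1} is equivalent to one of the first \cite[Example~2.3]{HPL}. Question~1.8 of \cite{HPL} asks whether, for $d\mid q+1$ and large $q$, every PB \eqref{f} is equivalent to one of the first family. By Corollary~\ref{C}, the answer is yes.

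\begin{rmk}\label{Rmk}
It is noted in \cite[Remark~1.11]{HPL} that Result~\ref{R4} remains true with $\gcd(n,d)=1$ in place of $d\mid q+1$. The same change can be made in Theorem~\ref{TA}; see Remark~\ref{pd}.
\end{rmk}

As in \cite{Hou, HPL}, the Hasse--Weil bound reduces the problem to the absolute irreducibility of a polynomial $N(X,Y)$, and it is the proof of irreducibility that we simplify. In \cite{HPL}, it is obtained by computing the degrees in a tower of two function field extensions. This is done separately for $n<d$, for $n>d$ and for $d=3$, by means of discriminants, Artin--Schreier equations, valuations and self-reciprocal polynomials. Our argument has two steps and does not distinguish these cases. In Section~\ref{S2}, two specializations of $N$ show that its irreducible factors form one orbit under the $d$th roots of unity. In Section~\ref{S3}, we observe that two such factors agree along a hyperbola $XY=\kappa$, and Theorem~\ref{TA} follows in a few lines. Section~\ref{S4} treats $|n-d|=1$.

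We end this section with the reduction, which is not new. The passage from roots of unity to $\PP^1(\f_q)$ comes from \cite{Zieve}, its combination with the Hasse--Weil bound from \cite{Hou}, and the threshold $4D^4$ from \cite[Theorem~2.5]{GTZ}. We use the Hasse--Weil bound in the following form.

\begin{thm}[\cite{AP}]\label{AP}
A reduced, absolutely irreducible projective curve over $\f_q$ of arithmetic genus $\pi$ has at least $q+1-2\pi\sqrt q$ rational points.
\end{thm}

Let $K=\overline\f_q$ and $\mu_k=\{x\in K:x^k=1\}$. We write $A\doteq B$ when $A$ is a nonzero constant multiple of $B$.

Suppose that $d\mid q^2-1$ and that $f$ permutes $\f_{q^2}$. An element $\eta\in\f_{q^2}^*$ of order $\gcd(n,d)$ satisfies $f(\eta)=f(1)$, so $\gcd(n,d)=1$. In particular, $n\ne d$. Put
\[
r=|n-d|,\qquad
c=\begin{cases}
a^{q+1}&\text{if}\ n<d,\\
a^{-(q+1)}&\text{if}\ n>d.
\end{cases}
\]
Then $p\nmid d$ and
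\begin{equation}\label{hyp}
r\ge1,\qquad d\ge 2,\qquad \gcd(r,d)=1,\qquad c\in\f_q\setminus\{0,1\}.
\end{equation}
Let $P=X^r(X^d-c)$ and $Q=X^d-1$, which are coprime, and define
\begin{equation}\label{N}
F(X,Y)=P(X)Q(Y)-P(Y)Q(X),\qquad N(X,Y)=\frac{F(X,Y)}{X-Y}.
\end{equation}
The polynomial $N$ is symmetric and has degree $r+d-1=D-1$ in each variable.

\begin{thm}\label{HW}
If $\gcd(n,d)=1$, $q\ge4D^4$ and $f$ permutes $\f_{q^2}$, then $N$ is reducible over $K$.
\end{thm}

\begin{proof}
Let $G=X^{n-d}(a^qX^d+1)/(X^d+a)$. For $x\in\f_{q^2}^*$, we have $f(x)\ne0$ and $f(x)^{q-1}=G(x^{q-1})$. Hence $G$ maps $\mu_{q+1}$ onto itself. Choose $\theta\in\f_{q^2}\setminus\f_q$. Then $l=(X-\theta)/(X-\theta^q)$ maps $\PP^1(\f_q)$ bijectively to $\mu_{q+1}$, so $H=l^{-1}\circ G\circ l$ permutes $\PP^1(\f_q)$. Let a bar denote raising all coefficients to the $q$th power. Since $\bar l=1/l$ and $\bar G(1/X)=1/G(X)$, the equation $l\circ H=G\circ l$ gives $l\circ\bar H=G\circ l$. Thus $\bar H=H$, that is, $H\in\f_q(X)$.

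Let $\rho^d=-a$. Then $P/Q\doteq G(\rho X)$ if $n>d$, and $P/Q\doteq G(\rho/X)$ if $n<d$. So $H$ is obtained from $P/Q$ by composing on both sides with functions of degree one over $K$. Write $H=A/B$, where $A,B$ are coprime binary forms of degree $D$ over $\f_q$, and let $C\subset\PP^1\times\PP^1$ be the curve
\[
\frac{A(X_0,X_1)B(Y_0,Y_1)-A(Y_0,Y_1)B(X_0,X_1)}{X_0Y_1-X_1Y_0}=0.
\]
Up to a constant and a change of coordinates over $K$, the left side is the bihomogenization of $N$.

Suppose that $N$ is irreducible over $K$. Then $C$ is reduced and absolutely irreducible, of bidegree $(D-1,D-1)$ with $D\ge3$. So it has arithmetic genus $(D-2)^2$ and meets the diagonal in at most $2(D-1)$ points. Since $\sqrt q\ge2D^2$, Theorem~\ref{AP} gives
\[
|C(\f_q)|>\sqrt q\,\bigl(\sqrt q-2(D-2)^2\bigr)\ge8(D-1)\sqrt q>2(D-1).
\]
Hence $H(x)=H(y)$ for some distinct $x,y\in\PP^1(\f_q)$, although $H$ is a permutation.
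\end{proof}

\section{Factorizations of $N(X,Y)$}\label{S2}

In this section we assume \eqref{hyp}. Expanding \eqref{N} gives
\begin{equation}\label{forms}
N=cS+T+X^dY^dS,
\end{equation}
where
\[
S=\frac{X^r-Y^r}{X-Y},\qquad
T=-\frac{X^{r+d}-Y^{r+d}+c(X^rY^d-X^dY^r)}{X-Y}.
\]
The three summands in \eqref{forms} are forms of degrees $r-1$, $r-1+d$ and $r-1+2d$; this decomposition is also the starting point in \cite{HPL}. Fix $\alpha\in K$ with $\alpha^d=c$. From \eqref{N} we read off
\begin{equation}\label{spec}
N(X,0)\doteq X^{r-1}(X^d-c),\qquad
N(\alpha,Y)\doteq Y^r\,\frac{Y^d-\alpha^d}{Y-\alpha}.
\end{equation}

Call a nonzero polynomial in $K[X,Y]$ {\em graded} if the total degrees of its monomials are all congruent modulo $d$. By \eqref{forms}, $N$ is graded. Hence the cofactor of any graded divisor of $N$ is graded too.

\begin{lem}\label{L1}
The polynomial $N$ is not a product of two nonconstant graded polynomials.
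\end{lem}

\begin{proof}
Let $N=AB$ with $A,B$ graded. Each of $A(X,0)$ and $B(X,0)$ is a power of $X$ times a polynomial in $X^d$. By \eqref{spec}, one of them is a monomial, say $B(X,0)\doteq X^j$. We show that $B$ is constant.

Both polynomials in \eqref{spec} have degree $r+d-1$. Thus neither specialization lowers the degree of $N$ in the remaining variable, and the same must hold for the factor $B$:
\[
\deg_XB=j,\qquad \deg_YB=\deg B(\alpha,Y).
\]
Since $B(\alpha,0)\ne0$, \eqref{spec} gives
\begin{equation}\label{div}
B(\alpha,Y)\Bigm|\frac{Y^d-\alpha^d}{Y-\alpha}.
\end{equation}
So $\deg_YB<d$, and the total degree of $B$ is less than $j+d$. The lowest form of $B$ divides $S$, so it is not divisible by $Y$. It therefore contains a power of $X$, which can only be $X^j$. As $B$ is graded, it equals its lowest form, and so $B\mid S$.

Now $B(\alpha,Y)$ divides $(Y^r-\alpha^r)/(Y-\alpha)$, which is coprime to the right side of \eqref{div} because $\gcd(r,d)=1$. Thus $\deg_YB=0$ and $B\doteq X^j$. Finally, $j=0$ since $X\nmid S$.
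\end{proof}

\begin{lem}\label{L2}
Suppose that $p\nmid d$ and that $N$ is reducible over $K$. Then $d=em$ with $e\ge2$, and
\begin{equation}\label{L}
N=\prod_{\omega\in\mu_e}L_\omega,\qquad L_\omega=V+(\omega^{-1}+\omega\gamma X^mY^m)\,U,
\end{equation}
where $\gamma\in K^*$ and $U,V$ are forms of degrees $s$ and $s+m$ for some $s\ge 0$. Moreover,
\begin{itemize}
\item[(i)] $U^e\doteq S$;
\item[(ii)] for all $\kappa\in K^*$ and $\omega\in\mu_e$, $X^{s+m}L_\omega(X,\kappa/X)$ is a polynomial of degree $2(s+m)$ with nonzero constant term.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta\in K^*$ have order $d$, and put $\sigma A=A(\zeta X,\zeta Y)$. A nonzero $A$ is graded if and only if $\sigma A\doteq A$. Take an irreducible factor $M$ of $N$, and let $e\ge1$ be minimal with $\sigma^eM\doteq M$. Then $e\mid d$, say $d=em$. The product of the $\sigma^iM$ for $0\le i<e$ is a graded divisor of $N$, so by Lemma~\ref{L1},
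\[
N\doteq\prod_{i=0}^{e-1}\sigma^iM.
\]
In particular, $e\ge2$. Let $U$ be the lowest form of $M$ and $s=\deg U$. Comparing the lowest and the highest forms of this product with \eqref{forms}, we obtain (i) and find that the highest form of $M$ is $\gamma X^mY^mU$ for some $\gamma\in K^*$. Since $\sigma^eM\doteq M$, the degrees of the monomials of $M$ are congruent modulo $m$. Therefore
\[
M=U+V+\gamma X^mY^mU,
\]
where $V$ is a form of degree $s+m$. Hence $\sigma^iM\doteq L_\omega$ for $\omega=\zeta^{im}$, and \eqref{L} holds after $M$ is multiplied by a suitable constant.

Both $N(X,0)$ and $N(0,Y)$ have degree $r-1+d=e(s+m)$, so $V$ contains both $X^{s+m}$ and $Y^{s+m}$. These two monomials supply the leading term and the constant term in (ii).
\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{S3}

\noindent{\bf Theorem~\ref{TA}.} {\it
Let $d\mid q^2-1$ and $q\ge4D^4$. If $|n-d|\ne1$, then $f$ does not permute $\f_{q^2}$.}

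\medskip

Suppose that it does. Then $r\ge2$, and by Theorem~\ref{HW}, $N$ factors as in Lemma~\ref{L2}. By part (i) of the lemma, $S$ has a repeated factor, so $p\mid r$. In general we have
\begin{equation}\label{W}
W:=P'Q-PQ'=X^{r-1}\bigl[r(X^d-c)(X^d-1)+d(c-1)X^d\bigr],
\end{equation}
so here $W\doteq X^{r+d-1}$.

Choose $\omega\in\mu_e\setminus\{1\}$ and $\kappa\in K^*$ with $\omega\gamma\kappa^m=1$. On the hyperbola $XY=\kappa$, both $L_1$ and $L_\omega$ equal $V+(1+\omega^{-1})U$. By part (ii) of the lemma, they have a common zero $(x,y)$ with $x\ne0$. Two factors of $F$ vanish at this point, so $F$ and $\partial F/\partial X$ vanish there:
\[
P(x)Q(y)=Q(x)P(y),\qquad P'(x)Q(y)=Q'(x)P(y).
\]
Since $P(y)$ and $Q(y)$ are not both zero, we get $W(x)=0$. This is impossible as $x\ne0$. \qed

\begin{rmk}\label{pd}
Let us assume $\gcd(n,d)=1$ instead of $d\mid q^2-1$. The above proof is unchanged if $p\nmid d$. If $p\mid d$, then $p\nmid r$, and Theorem~\ref{HW} and Lemma~\ref{L1} still apply. By \eqref{forms}, $N(X,XZ)=X^{r-1}\Phi(X^d,Z)$ for a polynomial $\Phi$, and $\Phi(0,Z)=c(Z^r-1)/(Z-1)$ has a simple root. Hensel's lemma gives $\tau\in K[[X^d]]$ with $N(X,X\tau)=0$. Let $M$ be an irreducible factor of $N$ vanishing at $(X,X\tau)$; it divides every polynomial that vanishes there. For $0\le j<d$, let $M_j$ be the sum of the terms of $M$ of degree $\equiv j\pmod d$. Since $M_j(X,X\tau)\in X^jK[[X^d]]$, every $M_j$ vanishes at $(X,X\tau)$, so $M\mid M_j$. Thus $M$ is graded, and $M\doteq N$ by Lemma~\ref{L1}. This contradicts Theorem~\ref{HW}.
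\end{rmk}

\section{Proof of Theorem~\ref{TB}}\label{S4}

\noindent{\bf Theorem~\ref{TB}.} {\it
Let $3\le d\mid q^2-1$, $q\ge4D^4$ and $|n-d|=1$. If $f$ permutes $\f_{q^2}$, then $d=4$ and $q\equiv1\pmod4$.}

\medskip

Again $N$ factors as in Lemma~\ref{L2}. Now $r=1$, so $S=1$, $s=0$, $U\in K^*$ and
\[
T=-X^d-Y^d+(c-1)\sum_{i=1}^{d-1}X^iY^{d-i}.
\]
The lowest and the highest forms in \eqref{L} give $(-1)^{e-1}U^e=c$ and $c\gamma^e=1$. Put $\lambda=\gamma U^2$, so that $\lambda^e=c$.

\subsection{The case $d=3$}\

Here $e=3$ and $m=1$. Applying the identity
\[
\prod_{\omega\in\mu_3}(v+\omega^{-1}u+\omega z)=v^3+u^3+z^3-3uvz
\]
to \eqref{L} gives $T=V^3-3\lambda XYV$. With $V=b_1X+b_2Y$, this says that
\[
b_1^3=b_2^3=-1,\qquad 3b_1(b_1b_2-\lambda)=3b_2(b_1b_2-\lambda)=c-1\ne0.
\]
Hence $b_1=b_2$ and $c+2=-3b_1\lambda$. Cubing gives $(c+2)^3=27c$, that is, $(c-1)^2(c+8)=0$. So $c=-8$, and $q$ is odd because $c\ne0$. But $n\in\{2,4\}$, so $f(-1)=f(1)$. Thus $d=3$ does not occur, and the proof of Result~\ref{R3} is finished as well.

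\subsection{The case $d\ge4$}\

We count the common zeros produced by the hyperbolas of Section~\ref{S3}. Playing the intersections of the components of a curve against its singular points is a standard device; see, e.g., \cite{JMW}.

\subsubsection{Proof that $e=m=2$}\

For each $\kappa\in K$ with $\kappa^d=c$, let $\mathcal E_\kappa$ consist of the two-element sets $\{\omega,\eta\}\subset\mu_e$ with $\omega\eta\gamma\kappa^m=1$. The sets in $\mathcal E_\kappa$ are pairwise disjoint, and each of them satisfies $L_\omega(X,\kappa/X)=L_\eta(X,\kappa/X)$. Let
\[
R_\kappa(X)=\prod_{\{\omega,\eta\}\in\mathcal E_\kappa}X^mL_\omega(X,\kappa/X).
\]
By Lemma~\ref{L2} (ii), $\deg R_\kappa=2m|\mathcal E_\kappa|$ and $R_\kappa(0)\ne0$.

Expand $F_X=\partial F/\partial X$ by applying the product rule to $F=(X-Y)\prod_\omega L_\omega$. Every summand keeps at least one of $L_\omega,L_\eta$ for each $\{\omega,\eta\}\in\mathcal E_\kappa$. So $R_\kappa$ divides both $F(X,\kappa/X)$ and $F_X(X,\kappa/X)$ in $K[X,X^{-1}]$. We have
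\[
P(X)F_X-P'(X)F=P(Y)W(X),\qquad Q(X)F_X-Q'(X)F=Q(Y)W(X),
\]
and $\gcd(P,Q)=1$, so $W(X)$ lies in the ideal $(F,F_X)$. Therefore $R_\kappa\mid W$. Also, $R_\kappa$ divides
\[
X^{d+1}F(X,\kappa/X)=c\kappa Q^2-P^2,
\]
so the polynomials $R_\kappa$ are pairwise coprime. Hence their product divides $W$, which has degree $2d=2em$ by \eqref{W}.

For a given $\{\omega,\eta\}$, the equation $\omega\eta\gamma\kappa^m=1$ has $m$ solutions $\kappa$, and all of them satisfy $\kappa^d=\gamma^{-e}=c$. Consequently,
\[
\binom e2\cdot m\cdot2m=\sum_\kappa\deg R_\kappa\le2em,
\]
that is, $(e-1)m\le2$. Since $e\ge2$ and $em\ge4$, we must have $e=m=2$ and $d=4$.

\subsubsection{Proof that $q\equiv1\pmod4$}\

Now $q$ is odd, and \eqref{L} gives $T=V^2-2\lambda X^2Y^2$. Thus
\[
-V^2=X^4+Y^4+(1-c)(X^3Y+XY^3)+(1-c-2\lambda)X^2Y^2.
\]
This form is a square over $K$, say $(X^2+b_1XY+b_2Y^2)^2$. From $2b_1=2b_1b_2=1-c$ we get $b_1\in\f_q^*$ and $b_2=1$. The middle coefficient gives $b_1^2+2=1-c-2\lambda$. Hence $\lambda\in\f_q$ and, as $c=\lambda^2$,
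\[
b_1^2=-(1+\lambda)^2.
\]
So $-1$ is a square in $\f_q$, which means that $q\equiv1\pmod 4$. \qed

\subsection{Final Remarks}\

The exception in Theorem~\ref{TB} cannot be removed. By \cite[Corollary~1.4]{TF}, $X^3(X^{4(q-1)}+a)$ is a PB of $\f_{q^2}$ whenever $q\equiv5\pmod{12}$, $a\in\f_{q^2}^*$ and $(-a)^{(q+1)/2}$ is a root of $X^2-2X+5$.

The size of $q$ enters our argument only through Theorem~\ref{HW}, but there it is essential. We therefore prove nothing when $n$ is large relative to $q$; in particular, the conjecture of \cite{TZJL} for unrestricted $n$ is not settled here.

\begin{thebibliography}{9}

\bibitem{AP}
Y. Aubry and M. Perret, {\it A Weil theorem for singular curves}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 1--7.

\bibitem{GTZ}
R. M. Guralnick, T. J. Tucker and M. E. Zieve, {\it Exceptional covers and bijections on rational points}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm004.

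\bibitem{Hou}
X. Hou, {\it Applications of the Hasse--Weil bound to permutation polynomials}, Finite Fields Appl. {\bf 54} (2018), 113--132.

\bibitem{HPL}
X. Hou and V. Pallozzi Lavorante, {\it New results on permutation binomials of finite fields}, Finite Fields Appl. {\bf 88} (2023), 102179. Statements are numbered as in arXiv:2111.06533.

\bibitem{JMW}
H. Janwa, G. McGuire and R. M. Wilson, {\it Double-error-correcting cyclic codes and absolutely irreducible polynomials over $\mathrm{GF}(2)$}, J. Algebra {\bf 178} (1995), 665--676.

\bibitem{TF}
Z. Tang and X. Fan, {\it A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields}, arXiv:2611.14162.

\bibitem{TZJL}
Z. Tu, X. Zeng, Y. Jiang and Y. Li, {\it Binomial permutations over finite fields with even characteristic}, Des. Codes Cryptogr. {\bf 89} (2021), 2869--2888.

\bibitem{Zieve}
M. E. Zieve, {\it Permutation polynomials on $\f_q$ induced from R\'edei function bijections on subgroups of $\f_q^*$}, arXiv:1310.0776.

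\end{thebibliography}

\end{document}
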